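# Exact dimension estimation from polynomially many points on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known guarantees for estimating the dimension $d$ of a manifold $M\subseteq\mathbb R^m$ require a sample of size exponential in $d$, large enough for data points to have close neighbors. We show that close neighbors are not needed. Suppose that $M$ has reach at least $\tau$, and that the sampling law has a regular density and a log-Sobolev constant of at least $\kappa d/\tau^2$. An example is the uniform law when $\mathrm{Ric}\ge\kappa d/\tau^2$. Then $d^{C(\kappa)}$ points determine $d$ exactly with high probability, for every $m$. Polynomially many points also recover the tangent spaces in operator norm. We prove that the exponent must grow at least like $1/\kappa$.

## 1. Introduction

High-dimensional observations often have few degrees of freedom, and a common model places them on an unknown submanifold $M\subseteq\mathbb R^m$. Almost every method that exploits this model takes the dimension $d$ of $M$ as an input. It is therefore important to know how large a sample must be before $d$ can be read from it.

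Most estimators examine small neighborhoods. Grassberger and Procaccia [17] and Levina and Bickel [21] use the distances between nearby points, and Ceruti et al. [10] add angles. Díaz, Quiroz and Velasco [11] use angles alone, and their error bound calls for only about $d^2$ neighbors of a given point. These neighbors must lie in a nearly flat piece of $M$, however, and such a piece has exponentially small mass. Eckmann and Ruelle [12] pointed out this obstacle for the correlation dimension. Erba, Gherardi and Rotondo [13] proposed an estimator designed to mitigate it in practice.

The rigorous bounds reflect the same obstacle. Guarantees are available for local principal components and local polynomials [1, 22], Wasserstein distances [7], pair counts [18], traveling salesman paths [20] and manifold fitting [15]. All of them require a sample of size at least exponential in $d$. Kiani, Wang and Weber [19] consider positive Ricci curvature, but they keep $d$ fixed and cover $M$ by $\varepsilon^{-d}$ balls. We know of no earlier subexponential guarantee for exact dimension recovery over a nonparametric class of curved manifolds.

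This article gives a polynomial one. We assume a lower bound on the reach, a regular density, and concentration of measure comparable to that of a sphere whose radius is the reach. The last assumption is a log-Sobolev inequality, close to the isoperimetric hypothesis of Bubeck and Sellke [9]. Under these conditions, $d^{C}\log(1/\delta)$ points identify $d$ with probability $1-\delta$, and they also yield the tangent spaces (Theorem 3.5). The bound does not involve $m$. At this sample size, and for large $d$, no two data points are close (Lemma 2.2). The exponent cannot be made independent of the concentration parameter (Theorem 5.1).

A coarse estimate of the sampling law would not be enough. The uniform laws on $S^{d+1}$ and on its equator are only $O(d^{-1/2})$ apart in Wasserstein distance, so one must detect a single direction among $d$. The proof has two main ingredients for this: an entropy bound for matrix-valued Lipschitz maps in operator norm, and a variance test that detects one tangent direction from distant points.

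Several tools come from elsewhere. Bizeul and Klartag [6] bound the entropy of scalar Lipschitz functions by Hermite truncation, and we use that device. Our regularized eigenvector combines the barrier method [2, 4] with the trust-region equation [24]. The iteration in the entropy bound is of the perceptron, or weak regularity, type [16]. Viewing a law as an image of the noise that drives a diffusion is a familiar idea (see [23]), and estimation by pairwise tests goes back to Le Cam and Birgé [5].

The result concerns sample size only. The estimator searches a very large list, and our exponent is far above the lower bound.

Section 2 describes the procedure and Section 3 justifies it. Section 4 treats local estimates, unknown parameters and noise. Section 5 contains examples and the lower bound.

## 2. A tournament for dimension identification

### 2.1. Description of the procedure

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for Euclidean and Hilbert–Schmidt norms. Error terms $O(\cdot)$ refer to $|\cdot|$. The orthogonal projection onto $T_xM$ is $\Pi_x$. The derivative in the direction $w$ is $\partial_w$, and $\nabla_Mg$ is the derivative of $g$ along $M$, extended by zero on normal vectors. The reach of $M$ is the largest $\tau$ such that every point at distance less than $\tau$ from $M$ has a unique nearest point in $M$.

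**Definition 2.1.** For $\kappa\in(0,1)$ and $\tau>0$, let $\mathcal P_d(\kappa,\tau)$ be the set of probability measures $P=e^{-V}\mathrm{vol}_M$, where $M\subseteq\mathbb R^m$ is a smooth closed connected manifold of dimension $d$, $V$ is smooth, and:

- (A1) $M$ has reach at least $\tau$.
- (A2) $|\nabla V|\le d/(\kappa\tau)$ and $\|\nabla^2V\|\le d/(\kappa\tau^2)$, for the intrinsic gradient and Hessian.
- (A3) $\mathrm{Ent}_P(f^2)\le \frac{2\tau^2}{\kappa d}\,\mathbb E|\nabla_Mf|^2$ for all smooth $f$.

No bound on higher derivatives of $M$ is assumed. To compare $M$ with another manifold $M'$, put

$$\ell_{M'}(x)=\min\Big\{1,\ \inf_{x'\in M'}\big(|x-x'|/\tau+\|\Pi_x-\Pi'_{x'}\|\big)\Big\},\qquad \Delta(P,M')=\mathbb E_P\,\ell_{M'}(X).$$

Projections of different ranks are at distance $1$. Hence $\Delta(P,M')<1$ forces $\dim M'=\dim M$.

Given an i.i.d. sample $X_1,\dots,X_n$ from $P$, an upper bound $D$ for $d$, and an accuracy $\varepsilon\in(0,1)$, we proceed as follows.

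1. Use the first $n_0$ points to choose a finite list of candidates $P_1,\dots,P_J$ from the model, with supports $M_1,\dots,M_J$.
2. Let $P_i$ and $P_j$ play a match if $\max\{\Delta(P_i,M_j),\Delta(P_j,M_i)\}\ge\varepsilon/2$. To decide it, compare with a threshold either the mean or the standard deviation of a function $f_{ij}$ over the remaining points.
3. Return the support $\widehat M$ of the first candidate that loses no match, together with $\widehat d=\dim\widehat M$. If there is no such candidate, the output is arbitrary.

The matches rest on the following observation, stated for $\tau=1$. By (A3), a function whose gradient is almost normal to $M$ fluctuates by much less than $d^{-1/2}$. A sufficiently regular function with a substantial tangential gradient fluctuates by at least a constant times $d^{-1/2}$. For $S^d\subset S^{d+1}$, the function $(x_{d+2}^2+1/d)^{1/2}$ separates the two spheres in this way. In general, we build $f_{ij}$ from the principal angles between the tangent spaces of the two candidates.

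### 2.2. Geometric and analytic preliminaries

Until the end of Section 3 we rescale so that $\tau=1$, and write $\mathcal P_d=\mathcal P_d(\kappa,1)$. We use these standard consequences of (A1); see [8, 14, 25].

- (G1) The second fundamental form has operator norm at most $1$. Thus $\|\partial_w\Pi\|\le|w|$, the mean curvature vector satisfies $|H|\le d$, and $\|\mathrm{Ric}\|\le2d$.
- (G2) For $x,y\in M$, we have $|(I-\Pi_x)(y-x)|\le|y-x|^2/2$. This inequality is equivalent to (A1).
- (G3) The geodesic distance satisfies $d_M(x,y)\le2|x-y|$ when $|x-y|\le1$. Consequently $\|\Pi_x-\Pi_y\|\le2|x-y|$ for all $x,y\in M$.
- (G4) On the $1/2$-neighborhood of $M$, the nearest-point map $\pi$ is smooth and $2$-Lipschitz, and $\|\nabla\pi(y)-\Pi_{\pi(y)}\|\le2|y-\pi(y)|$.

Put $b=H-\nabla V$ and $\mathrm{Ric}_V=\mathrm{Ric}+\nabla^2V$. Then $|b|\le2d/\kappa$ and $\|\mathrm{Ric}_V\|\le3d/\kappa$. For Lipschitz $\xi:M\to\mathbb R^m$, the divergence theorem gives

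$$\mathbb E\operatorname{tr}\nabla_M\xi=-\mathbb E\langle b,\xi\rangle.\tag{1}$$

Condition (A3) implies the Poincaré inequality $\operatorname{Var}f\le\mathbb E|\nabla_Mf|^2/(\kappa d)$; see [3].

**Lemma 2.2 (No close neighbors).** *If $P\in\mathcal P_d$, every ball of radius $\kappa/12$ has mass at most $2^{-d}$. In particular, a sample of size $o(2^{d/2})$ contains no pair at distance less than $\kappa/12$, with probability tending to one.*

*Proof.* Let $\psi$ be a smooth nonincreasing cutoff and $\mu(R)=\mathbb E\,\psi(|X-x|/R)$. Applying (1) to $\xi(y)=\psi(|y-x|/R)(y-x)$ gives $d\mu-R\mu'\le(2d/\kappa)R\mu$. Let $\psi$ tend to the indicator of $[0,1]$. It follows that $R^{-d}e^{2dR/\kappa}P(B(x,R))$ is nondecreasing. Now compare $R=\kappa/12$ with $R=\kappa/2$. ∎

**Lemma 2.3 (Reverse Poincaré inequality).** *If $P\in\mathcal P_d$, and $g:M\to\mathbb R^l$ and $\Xi:M\to\mathbb R^{l\times m}$ are Lipschitz, then*

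$$\big(\mathbb E\langle\nabla_Mg,\Xi\rangle\big)^2\le\frac5\kappa\;\mathbb E|g|^2\;\mathbb E\big(|\nabla_M\Xi|^2+d|\Xi|^2\big).$$

*Proof.* For a tangent field $\xi$, write $\operatorname{div}_P\xi=\operatorname{div}\xi-\langle\nabla V,\xi\rangle$. The integrated Bochner identity, with $\nabla\xi$ the covariant derivative, is

$$\mathbb E(\operatorname{div}_P\xi)^2=\mathbb E\big[\operatorname{tr}(\nabla\xi\circ\nabla\xi)+\mathrm{Ric}_V(\xi,\xi)\big].$$

It extends to Lipschitz fields by approximation. Take $\xi_j=\Pi\,\Xi_j$, where $\Xi_j$ is the $j$-th row of $\Xi$. By (G1), $|\nabla\xi_j|^2\le2|\nabla_M\Xi_j|^2+2d|\Xi_j|^2$. Finally, $\mathbb E\langle\nabla_Mg,\Xi\rangle=-\sum_j\mathbb E\,g_j\operatorname{div}_P\xi_j$, and the Cauchy–Schwarz inequality gives the claim. ∎

The top eigenvector of a matrix can vary arbitrarily fast. The next lemma provides a substitute with controlled derivatives.

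**Lemma 2.4 (Regularized top eigenvector).** *Let $A$ be a symmetric matrix with largest eigenvalue $\lambda$. Let $Z$ be a matrix such that $Z^\top\phi\neq0$ for some top eigenvector $\phi$ of $A$. There is a unique $u>\lambda$ for which*

$$\chi=(uI-A)^{-1},\qquad s=\chi Z$$

*satisfy $|s|=1$. Put $\Psi=u+\langle s,Z\rangle$. Then $u,s,\Psi$ depend smoothly on $(A,Z)$, and the following hold.*

1. *$\lambda\le\Psi\le\lambda+2|Z|$ and $\langle s,As\rangle\ge\lambda-|Z|$.*

2. *Suppose that $A$ and $Z$ depend on a parameter in a Euclidean space with orthonormal basis $(w_i)$. Put $R_w=(\partial_wA)s+\partial_wZ$ and $\Lambda=\max_{|w|=1}|R_w|$. Then*

$$\partial_w\Psi=\langle s,(\partial_wA)s\rangle+2\langle s,\partial_wZ\rangle,\qquad \partial_ws=\chi R_w-(\partial_wu)\chi s,$$

$$|\nabla u|\le\Lambda\Big(\frac{\|\chi\|}{\langle s,\chi s\rangle}\Big)^{1/2},\qquad |\nabla s|\le\Big(\sum_i|\chi R_{w_i}|^2\Big)^{1/2}+\Lambda\|\chi\|.$$

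3. *Suppose that $\|\partial_wA\|\le L|w|$ for all $w$. Then $\sum_i|\phi^\top(\partial_{w_i}A)G|^2\le L^2|G|^2$ for every unit vector $\phi$ and every matrix $G$. Hence $\sum_i|\chi(\partial_{w_i}A)G|^2\le L^2|\chi|^2|G|^2$.*

*Proof.* On $(\lambda,\infty)$, the function $|(uI-A)^{-1}Z|$ decreases from $\infty$ to $0$ with nonzero derivative. This gives existence, uniqueness and smoothness, as well as $u\le\lambda+|Z|$. Part 1 follows from $(uI-A)s=Z$.

Differentiating this equation gives the formula for $\partial_ws$. Since $\langle s,\partial_ws\rangle=0$, we obtain $\partial_wu=\langle\chi s,R_w\rangle/\langle s,\chi s\rangle$ and $\langle Z,\partial_ws\rangle=\langle s,R_w\rangle-\partial_wu$. The second identity gives $\partial_w\Psi$. The two estimates follow from $|\chi s|^2\le\|\chi\|\langle s,\chi s\rangle$.

For part 3, each column $g$ of $G$ defines a linear functional $w\mapsto\phi^\top(\partial_wA)g$ of norm at most $L|g|$. Sum over the columns, and then over an eigenbasis of $\chi$. ∎

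## 3. Theoretical foundations

### 3.1. Statement of results

Let $\gamma$ be the standard Gaussian measure, and let $W_2$ be the quadratic Wasserstein distance for $d_M$. The first step is preparatory. It parametrizes the manifold approximately, together with a tangent frame.

**Proposition 3.1 (Gaussian parametrization with frames).** *For $P\in\mathcal P_d$, the geodesic diameter of $M$ is bounded by a function of $\kappa$. Moreover, for each $\eta>0$ there are $k$ and $L$, depending only on $(\kappa,\eta)$, and maps*

$$F:\mathbb R^{kd}\to M,\qquad U:\mathbb R^{kd}\to\mathbb R^{m\times d},$$

*with the following properties. Each $U(z)$ is an isometry onto $T_{F(z)}M$. Both maps are $L/\sqrt d$-Lipschitz, $U$ in operator norm. Finally, $W_2(F_\#\gamma,P)\le\eta$.*

Hermite truncation to a fixed degree controls $U$ only up to a Hilbert–Schmidt error of order $\sqrt d$. Such an error could hide many tangent directions. The next result gives approximation in operator norm.

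**Proposition 3.2 (Entropy in operator norm).** *Let $L\ge1$, $\eta\in(0,1)$, $l\ge2$ and $q\le Ll$. Let $\mathcal F$ be the set of maps $B:\mathbb R^q\to\mathbb R^{m\times l}$ such that*

$$\|B(z)\|\le L,\qquad \|B(z)-B(z')\|\le L|z-z'|/\sqrt l.$$

*There are $C=C(L,\eta)$ and $\mathcal N\subseteq\mathcal F$, with $\log\#\mathcal N\le ml^C$, such that every $B\in\mathcal F$ has some $B'\in\mathcal N$ with $\mathbb E_\gamma\|B-B'\|^2\le\eta^2$. For each $B'\in\mathcal N$, the columns of all the matrices $B'(z)$ lie in one subspace of dimension at most $l^C$.*

For two members of the model, define

$$\mathsf W(P,P')=\inf\ \mathbb E\big(|X-X'|+\|\Pi_X-\Pi'_{X'}\|\big),$$

where the infimum is over couplings. This is a Wasserstein distance between the laws of the pairs $(X,\Pi_X)$. If it is less than $1$, the two dimensions agree.

**Proposition 3.3 (A short list of candidates).** *Let $\eta\in(0,1)$, $D\ge2$ and $\delta\in(0,1/2)$. There is $C=C(\kappa,\eta)$ with the following property. From $n_0=\lceil D^C\log(1/\delta)\rceil$ observations one can construct $P_1,\dots,P_J\in\bigcup_{d\le D}\mathcal P_d$, with $\log J\le n_0D^C$. If the sampling law $P$ belongs to this union, then $\min_i\mathsf W(P,P_i)\le\eta$ with probability at least $1-\delta/2$.*

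**Proposition 3.4 (Detecting one tangent direction).** *For $\varepsilon\in(0,1)$ there are $\eta,c,C>0$, depending only on $(\kappa,\varepsilon)$, such that the following holds. Let $P_1\in\mathcal P_{d_1}$ and $P_2\in\mathcal P_d$, with $d_1\le d$ and $\Delta(P_2,M_1)\ge\varepsilon$. Then there are a $C$-Lipschitz function $f:\mathbb R^m\to[0,2]$, a threshold $t$, and a functional $\Theta(Q)$, equal to either $\mathbb E_Qf$ or $(\operatorname{Var}_Qf)^{1/2}$, such that for every $Q$ in the model,*

$$\mathsf W(Q,P_1)\le\eta\ \Longrightarrow\ \Theta(Q)\le t-\frac c{\sqrt d},\qquad\qquad \mathsf W(Q,P_2)\le\eta\ \Longrightarrow\ \Theta(Q)\ge t+\frac c{\sqrt d}.$$

Together these give the main result.

**Theorem 3.5 (Polynomial sample size).** *For all $\kappa,\varepsilon\in(0,1)$ there is $C=C(\kappa,\varepsilon)$ with the following property. Let $m$ and $\tau$ be arbitrary, let $D\ge2$ and $\delta\in(0,1/2)$, and suppose that*

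$$n\ge D^C\log(1/\delta).$$

*Then, for every $d\le D$ and every $P\in\mathcal P_d(\kappa,\tau)$, the procedure of Section 2.1 satisfies*

$$\mathbb P\big(\widehat d=d\ \text{ and }\ \Delta(P,\widehat M)\le\varepsilon\big)\ge1-\delta.$$

### 3.2. Proofs

**Proof of Proposition 3.1.** In this proof, $C$ depends only on $\kappa$. Consider the diffusion

$$dX_t=b(X_t)\,dt+\sqrt2\,\Pi_{X_t}\,dB_t,$$

where $B$ is a Brownian motion in $\mathbb R^m$. It lives on $M$ and is reversible for $P$. Write $\mu_t$ for its law at time $t$ when its initial law is $\mu$, and put $K=3d/\kappa$.

The bound $\mathrm{Ric}_V\ge-K$ has two known consequences [27]:

$$W_2(\mu_t,\nu_t)\le e^{Kt}W_2(\mu,\nu),\qquad \mathrm{KL}(\mu_t\,|\,P)\le\frac{K\,W_2(\mu,P)^2}{2(1-e^{-2Kt})}.\tag{2}$$

By (A3), relative entropy decays at rate $2\kappa d$, and $W_2(\mu,P)^2\le2\,\mathrm{KL}(\mu\,|\,P)/(\kappa d)$; see [3, 26]. Combining these facts gives

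$$W_2(\mu_{t+1/K},P)\le(3/\kappa)\,e^{-\kappa dt}\,W_2(\mu,P).\tag{3}$$

*The diameter.* Let $t=\rho^2/d$ with $\rho\le1$, start the diffusion at $x$, and put $r_s=|X_s-x|$. The Burkholder–Davis–Gundy inequality gives

$$\mathbb E\sup_{s\le t}r_s^6\le C\rho^6.\tag{4}$$

For small $\rho=\rho(\kappa)$, the process leaves $B(x,1/4)$ before time $t$ with probability at most $1/2$. By the strong Markov property, the number of successive exits from such balls has a geometric tail. Thus (G3) gives $\mathbb E\,d_M(x,X_t)^2\le C$. By Minkowski's inequality, $W_2(\delta_x,(\delta_x)_{T/d})\le C(T+1)$ for all $T$.

Choose $T=T(\kappa)$ so that the factor in (3) at time $T/d$ is at most $1/2$. The triangle inequality then gives $W_2(\delta_x,P)\le C$ for every $x$. This bounds the diameter. It also shows that $d_M(x,y)\le C|x-y|$ on all of $M$. In particular, $\nabla V:M\to\mathbb R^m$ is $Cd$-Lipschitz.

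*One step.* Again let $t=\rho^2/d$, with $\rho$ small. Take $x\in M$, an isometry $U:\mathbb R^d\to T_xM$, and $z\in\mathbb R^d$. Let $\bar z$ be the nearest point to $\sqrt{2t}\,z$ in the ball of radius $1/16$ about the origin. Define

$$\xi=U\bar z-t\nabla V(x),\qquad x'=\pi(x+\xi),\qquad U'=\Pi_{x'}U\,(U^\top\Pi_{x'}U)^{-1/2}.\tag{5}$$

Then $|\xi|\le1/8$, $|x'-x|\le1/4$ and $U^\top\Pi_{x'}U\succeq\frac34I$. On matrices between $\frac34I$ and $I$, the inverse square root is Lipschitz in operator norm, as its power series shows. Hence $(x',U')$ is a $C$-Lipschitz function of $(x,U,\sqrt t\,z)$. For Gaussian $z$, the law of $x'$ does not depend on $U$.

We claim that

$$W_2\big(\mathrm{Law}(x'),(\delta_x)_t\big)\le C\rho^3.\tag{6}$$

To see this, write

$$\Pi_x(X_t-x)=\int_0^t\Pi_xb(X_s)\,ds+\sqrt2\int_0^t\Pi_x\Pi_{X_s}\,dB_s.$$

Since $H$ is normal to $M$, we have $|\Pi_xb(X_s)+\nabla V(x)|\le Cd\,r_s$. By martingale representation, possibly on an enlarged space, the stochastic integral equals $\int_0^tG_s^{1/2}d\widetilde B_s$. Here $G_s=\Pi_x\Pi_{X_s}\Pi_x$, and $\widetilde B$ is a Brownian motion in $T_xM$. Moreover,

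$$\|G_s^{1/2}-\Pi_x\|\le\|G_s-\Pi_x\|=\|(I-\Pi_{X_s})\Pi_x\|^2\le4r_s^2.$$

By (4), therefore, $\Pi_x(X_t-x)$ is within $C\rho^3$ in $L^2$ of $\sqrt2\,\widetilde B_t-t\nabla V(x)$.

Couple the two steps by setting $Uz=\widetilde B_t/\sqrt t$. Outside an event of probability $C\rho^6$, no truncation occurs, and both $x'$ and $X_t$ lie in $B(x,1/8)$. The vector $x+\xi-x'$ is normal at $x'$ and has length at most $|\xi|^2/2$. Hence $\Pi_x(x'-x)=\xi+O(|\xi|^3)$. By (G2) and (G3), $|y-y'|\le2|\Pi_x(y-y')|$ for $y,y'\in M\cap B(x,1/8)$. On the exceptional event we use the diameter bound. Altogether $\mathbb E\,d_M(x',X_t)^2\le C\rho^6$, which proves (6).

*Iteration.* Start from any point and frame, and apply (5) with $k=T/\rho^2$ independent Gaussian vectors. Let $(F,U)$ be the result. Its Lipschitz constant is at most $C^k/\sqrt d$. By (2), (3) and (6),

$$W_2(F_\#\gamma,P)\le Ce^{-\kappa T}+CT\rho\,e^{3T/\kappa}.$$

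Choose $T$ large, and then $\rho$ small with $k$ an integer. ∎

**Proof of Proposition 3.2.** In this proof, $C$ depends only on $(L,\eta)$. The set $\mathcal F$ is closed and convex in the Hilbert space with norm $(\mathbb E_\gamma|B|^2)^{1/2}$. Given $B\in\mathcal F$, we construct approximations $B_0=0,B_1,\ldots$ in $\mathcal F$.

Suppose that $G=B-B_j$ satisfies $\mathbb E\|G\|^2>\eta^2$. Put $\theta=\eta^2/4$. At each point $z$, apply Lemma 2.4 with

$$A=G^\top G,\qquad Z=\theta I/\sqrt l.$$

Then $|Gs|^2\ge\|G\|^2-\theta$ and $|\chi|=\sqrt l/\theta$. The map $A$ is $8L^2/\sqrt l$-Lipschitz in operator norm. Parts 2 and 3 of the lemma therefore give $|\nabla s|\le16L^2/\theta$ almost everywhere. For $g=Gs$, it follows that

$$|\nabla g|\le2L\sqrt{q/l}+2L|\nabla s|\le C.$$

These bounds on the full Hilbert–Schmidt norms of the gradients do not depend on $l$ or $m$.

Truncating the Hermite expansion of a Hilbert-valued map $g$ at degree $p$ causes a mean square error of at most $\mathbb E|\nabla g|^2/p$. Thus $s$ and $g$ are within $\theta/(12L^2)$ in $L^2$ of polynomial maps of degree $p\le C$. Replace these polynomials by points of fixed $\theta/(12L^2)$-nets of the balls of radius $2L$ in the corresponding polynomial spaces. Since $\binom{q+p}{p}\le l^C$, the nets have logarithmic cardinality at most $ml^C$.

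Next, project the values of the two polynomials radially onto the balls of radii $1$ and $2L$, respectively. This does not increase the errors. Call the results $\widehat s$ and $\widehat g$, and put $\Gamma=\widehat g\,\widehat s^{\,\top}$. Then $|\Gamma|\le2L$, and

$$\mathbb E\langle\Gamma,G\rangle=\mathbb E\langle\widehat g,G\widehat s\rangle\ge\mathbb E|Gs|^2-2L\,\mathbb E|\widehat g-g|-4L^2\,\mathbb E|\widehat s-s|\ge\eta^2/2.$$

Let $B_{j+1}$ be the Hilbert projection of $B_j+\frac{\eta^2}{8L^2}\Gamma$ onto $\mathcal F$. We obtain

$$\mathbb E|B-B_{j+1}|^2\le\mathbb E|B-B_j|^2-\frac{\eta^4}{16L^2}.$$

Since $\mathbb E|B|^2\le L^2l$, the construction stops within $Cl$ steps. Its output is determined by the net points used. Let $\mathcal N$ be the set of all outputs. It has the stated cardinality.

Finally, the columns of each $\Gamma$ lie in the span of the columns of the coefficients of one polynomial. This span has dimension at most $l^C$. The class $\mathcal F$ is stable under left multiplication by orthogonal projections. Hence projection onto $\mathcal F$ preserves the property of having all columns in a given subspace. The last assertion follows. ∎

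**Proof of Proposition 3.3.** Put $\eta'=\eta/52$, and translate so that $X_1=0$. Let $S$ be the span of the first $n_0$ observations, and let $\Pi_S$ be the projection onto it.

For each $P'$ in the model whose support contains $0$, take the maps of Proposition 3.1 with accuracy $\eta'$. Form the matrix $B_{P'}=[F,U]$, which has $l=d+1$ columns. It belongs to a class $\mathcal F$ as in Proposition 3.2, with $L=L(\kappa,\eta)$. Define

$$\omega_S(P')=\mathbb E_{P'}\big(|(I-\Pi_S)X|+\|(I-\Pi_S)\Pi_X\|\big).$$

The integrand is $2$-Lipschitz for the geodesic distance. Therefore, for any subspace $S$,

$$\mathbb E\|(I-\Pi_S)B_{P'}\|-2\eta'\le\omega_S(P')\le2\,\mathbb E\|(I-\Pi_S)B_{P'}\|+2\eta'.\tag{7}$$

We first show that $\omega_S(P)\le5\eta'$ with probability at least $1-\delta/2$. By Proposition 3.2 and (7), there is a subspace $S^*$ with $\omega_{S^*}(P)\le4\eta'$ and $\dim S^*\le D^{C'}$, where $C'=C'(\kappa,\eta)$.

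Condition on $X_1$, and apply Hoeffding's inequality in Hilbert space to the bounded matrices $X_iX_i^\top$. With the required probability, their average is within $\sigma=C'\sqrt{\log(1/\delta)/n_0}$ of its expectation. On this event, every unit vector $\phi\perp S$ satisfies $\mathbb E\langle\phi,X\rangle^2\le\sigma$. Lemma 2.3, with $g(x)=\langle\phi,x\rangle$ and $\Xi=\phi^\top$, then gives $\mathbb E|\Pi_X\phi|^2\le C'\sqrt{\sigma D}$.

Sum these estimates over an orthonormal basis of $(S+S^*)\cap S^\perp$, a space of dimension at most $\dim S^*$. The result is

$$\omega_S(P)\le\omega_{S^*}(P)+2\big(C'D^{C'}\sqrt{\sigma D}\big)^{1/2}.$$

The last term is at most $\eta'$ when the exponent in $n_0$ is large enough.

Now consider all $P'$ of dimension $d\le D$ whose support contains $0$ and which satisfy $\omega_S(P')\le5\eta'$. Apply Proposition 3.2 to $\Pi_SB_{P'}$, with $S$ in place of $\mathbb R^m$. Label $P'$ by $d$ and by the resulting approximant $B'$. By (7), $\mathbb E\|B_{P'}-B'\|\le8\eta'$.

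For isometries $U$ and $\widetilde U$, we have

$$|x-\widetilde x|+\|UU^\top-\widetilde U\widetilde U^\top\|\le3\,\|[x,U]-[\widetilde x,\widetilde U]\|.$$

Two measures with the same label are thus at $\mathsf W$-distance at most $2\eta'+48\eta'+2\eta'=\eta$. Choose one measure for each label that occurs. Since $\dim S\le n_0$, the list has the stated size. One can fix a list for each value of $\dim S$ and transport it by a rigid motion, so the construction is measurable. ∎

**Proof of Proposition 3.4.** We fix a small $\beta>0$ at the end and take $\eta=\beta^9$. Until then, $c$ and $C$ depend only on $(\kappa,\varepsilon)$, and not on $\beta$. We say that $Q$ is *near* $P_j$ if $\mathsf W(Q,P_j)\le\eta$.

*Step 1: principal angles.* Let $\pi_j$ be the nearest-point map of $M_j$, and put $\rho_j(y)=\min\{1,\operatorname{dist}(y,M_j)\}$. On $\Omega=\{\rho_1+\rho_2<1/2\}$, define:

- $r=y-\pi_1(y)$;
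- $N$, the projection onto the normal space of $M_1$ at $\pi_1(y)$;
- $U$, an isometry from $\mathbb R^d$ onto the tangent space of $M_2$ at $\pi_2(y)$;
- $A=U^\top NU$, with largest eigenvalue $\lambda=\|NU\|^2$;
- $a=|NU|/\sqrt d=(\operatorname{tr}A/d)^{1/2}$.

The eigenvalues of $A$ are the squared sines of the principal angles between the two tangent spaces. Near any point, the formula for frames in (5) gives a smooth choice of $U$ with $\|\partial_wU\|\le C|w|$. We use such a choice in all derivative estimates. By (G1) and (G4), for unit $w$,

$$\|\partial_wA\|\le C,\qquad |\partial_wA|\le Ca\sqrt d,\qquad \partial_w(U^\top r)=U^\top Nw+O(|r|).\tag{8}$$

The middle estimate uses $A=(NU)^\top(NU)$. The functions $a$ and $\sqrt\lambda$ are locally $C$-Lipschitz. Hence

$$h=\min\{1,\ 4\rho_1+4\rho_2+a\},$$

extended by $1$ outside $\Omega$, is $C$-Lipschitz on $\mathbb R^m$.

*Step 2: cases decided by a mean.* If $\mathbb E_{P_2}\rho_1\ge\beta^8$, the mean of $f=\rho_1$ has the required property.

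Assume instead that $\mathbb E_{P_2}\rho_1<\beta^8$. Let $\psi$ be a cutoff equal to $1$ on $[0,1/4]$ and to $0$ on $[1/3,1]$. On $M_2$, (G4) gives

$$\operatorname{tr}\nabla_{M_2}\big(\psi(\rho_1)r\big)=\psi(\rho_1)\operatorname{tr}A+O(d\rho_1).$$

By (1), $\mathbb E_{P_2}[\psi(\rho_1)a^2]\le C\beta^8$. Therefore $\mathbb E_{P_2}h\le C\beta^4$.

If $\mathbb E_{P_1}h\ge\mathbb E_{P_2}h+\beta^8$, the mean of $f=1-h$ has the required property. We may thus assume that

$$\mathbb E_Qh\le C\beta^4\quad\text{whenever $Q$ is near $P_1$ or $P_2$.}\tag{9}$$

Since $\operatorname{tr}A\ge d-d_1$ everywhere on $\Omega$, this forces $d_1\ge d/2$.

*Step 3: the test function.* Because $d_1\le d$, the two tangent projections are at distance exactly $\sqrt\lambda$. Hence $\ell_{M_1}\le h+\sqrt\lambda$ on $M_2\cap\Omega$. The hypothesis and (9) give

$$P_2\big(h\le1/4,\ \sqrt\lambda\ge\varepsilon/2\big)\ge\varepsilon/3.$$

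Choose a $C$-Lipschitz function $\zeta:\mathbb R^m\to[0,1]$ that equals $1$ on this set and vanishes outside

$$\Omega'=\{h\le1/2,\ \sqrt\lambda\ge\varepsilon/4\}.$$

Then $\mathbb E_Q\zeta^2\ge\varepsilon/4$ for $Q$ near $P_2$.

On a neighborhood of $\Omega'$, apply Lemma 2.4 to $A$ and

$$Z=\beta^{-1}\big[\,U^\top r,\ A/\sqrt d\,\big].$$

Write $s=[v,Y]$, so that

$$v=\frac{\chi U^\top r}{\beta},\qquad Y=\frac{\chi A}{\beta\sqrt d},\qquad |v|^2+|Y|^2=1.$$

The quantities $\Psi$, $\mathbf v=Uv$ and $\mathbf Y=UYU^\top$ do not depend on the frame $U$, so they are defined globally on this neighborhood. Set

$$f=\tfrac12\,\beta\,\zeta\,\Psi.$$

On $\Omega'$ we have $|Z|\le2h/\beta$. For unit $w$, (8) gives

$$\partial_wZ=\beta^{-1}[\,U^\top Nw,\ 0\,]+O(h/\beta).\tag{10}$$

By Lemma 2.4, $0\le\beta\Psi/2\le\beta/2+2h$, and

$$\partial_wf=\zeta\,\langle N\mathbf v,w\rangle+O(\beta+h).\tag{11}$$

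Thus $f$ is $C$-Lipschitz with values in $[0,2]$. Formula (11) holds almost everywhere along any submanifold, and the derivative vanishes almost everywhere outside $\Omega'$.

*Step 4: small variance near $P_1$.* Let $Q$ be near $P_1$, with support $M$. Take a coupling $(X,X')$ of $Q$ and $P_1$ as in the definition of $\mathsf W$. Since $|\pi_1(X)-X'|\le2|X-X'|$, (G3) gives

$$\mathbb E_Q\big[\|N\Pi_X\|\,\mathbf 1_{\Omega'}\big]\le C\eta.$$

By (9) and (11), $\mathbb E_Q|\nabla_Mf|^2\le C\beta^2$. The Poincaré inequality and $d_1\ge d/2$ then yield

$$\operatorname{Var}_Qf\le C\beta^2/d.\tag{12}$$

*Step 5: derivative estimates near $P_2$.* Now let $Q$ be near $P_2$. Its support $M$ has dimension $d$. Put $e=h+\|\Pi_X-UU^\top\|$ on $\Omega'$, and $e=0$ elsewhere. The same coupling argument and (9) give

$$\mathbb E_Q\,e^2\le C\beta^4.\tag{13}$$

Fix a point of $M\cap\Omega'$ and an orthonormal basis $w_1,\dots,w_d$ of its tangent space. Let $(\lambda_j,\phi_j)$ be the eigenpairs of $A$, and put $\chi_j=(u-\lambda_j)^{-1}$. Call $j$ *high* if $\lambda_j\ge\lambda/2$.

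Since $|Y|\le1$ and $\lambda\ge\varepsilon^2/16$, we have $\sum_{j\text{ high}}\chi_j^2\le C\beta^2d$. For the other indices, $\chi_j\le C$. Consequently,

$$\|\chi\|\le C\beta\sqrt d,\qquad |\chi|\le C\sqrt d,\qquad \langle s,\chi s\rangle\ge\langle Y,\chi Y\rangle\ge\frac{c\,\|\chi\|^3}{\beta^2d}.\tag{14}$$

In the notation of Lemma 2.4, $\Lambda\le C/\beta$. We also have

$$\sum_i|\phi_j^\top R_{w_i}|^2\le\frac C{\beta^2}\quad\text{for each }j,\qquad\qquad \sum_i|R_{w_i}|^2\le Cd\Big(1+\frac{h^2}{\beta^2}\Big).$$

The first estimate follows from (8) and part 3 of Lemma 2.4, used with $G=s$ and with $G=I/\sqrt d$. The second follows from (10) and $\sum_i|U^\top Nw_i|^2\le|NU|^2\le dh^2$.

To bound $\sum_i|\chi R_{w_i}|^2$, use the first estimate for the high indices and the second for the rest. Part 2 of Lemma 2.4 and (14) then give $|\nabla_Ms|^2\le Cd(1+h^2/\beta^2)$. The derivatives of $U$ and $\zeta$ contribute at most a further $Cd$. By (13), it follows that

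$$\mathbb E_Q\big(|\nabla_M\Xi|^2+d|\Xi|^2\big)\le Cd\qquad\text{for }\Xi=\zeta\mathbf Y\text{ and for }\Xi=\zeta\mathbf v^\top.\tag{15}$$

We need finer information on $v$. The first column of the formula for $\partial_ws$ reads

$$\partial_wv=\beta^{-1}\chi\,\partial_w(U^\top r)+\chi(\partial_wA)v-(\partial_wu)\chi v.$$

View each term as a linear map of $w\in T_XM$. By Lemma 2.4 and (14), the second term has Hilbert–Schmidt norm at most $C|\chi||v|\le C\sqrt d\,|v|$. The third has norm at most

$$|\nabla_Mu|\,\|\chi\|\,|v|\le\frac C\beta\Big(\frac{\beta^2d}{\|\chi\|^2}\Big)^{1/2}\|\chi\|\,|v|=C\sqrt d\,|v|.$$

For the first term, (8) gives $\partial_w(U^\top r)=AU^\top w+O(e)$ for unit tangent $w$. This term is therefore $\sqrt d\,YU^\top$, up to an error of norm $C\sqrt d\,e/\beta$. Multiplying by $U$, whose derivative contributes $O(\sqrt d\,|v|)$, we conclude that

$$\nabla_M\mathbf v=\sqrt d\,\mathbf Y+O\big(\sqrt d\,(|v|+e/\beta)\big).\tag{16}$$

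*Step 6: large variance near $P_2$.* Put $\nu^2=\mathbb E_Q\,\zeta^2|v|^2$. Apply Lemma 2.3 with $g=\zeta\mathbf v$ and $\Xi=\zeta\mathbf Y$. Using (13), (15), (16) and $|\mathbf Y|^2=1-|v|^2$, we find

$$\sqrt d\,\big(\varepsilon/4-\nu^2-C\nu-C\beta\big)\le\mathbb E_Q\langle\nabla_Mg,\Xi\rangle\le C\sqrt d\,\nu.$$

Thus $\nu\ge c$ when $\beta$ is small.

Next, $\langle v,(uI-A)v\rangle=\langle v,U^\top r\rangle/\beta\le h/\beta$. Since $u>\lambda\ge\varepsilon^2/16$, this implies $\langle v,Av\rangle\ge c|v|^2-h/\beta$. By (11),

$$\langle\nabla_Mf,\zeta\mathbf v\rangle\ge\zeta^2\langle v,Av\rangle-C(\beta+e)\ge c\,\zeta^2|v|^2-C(\beta+e/\beta).$$

The expectation of the right side is at least a positive constant $c$. Apply Lemma 2.3 once more, with $g=f-\mathbb E_Qf$ and $\Xi=\zeta\mathbf v^\top$. By (15),

$$\operatorname{Var}_Qf\ge c/d.\tag{17}$$

The constants in (12) and (17) do not depend on $\beta$. For a sufficiently small $\beta=\beta(\kappa,\varepsilon)$, the standard deviation of $f$ therefore has the required property. With $\beta$ fixed, the gaps in Step 2 are also positive constants. ∎

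**Proof of Theorem 3.5.** Take $\eta$ from Proposition 3.4 with accuracy $\varepsilon/2$, and decrease it so that $\eta\le\varepsilon/2$. Construct the list of Proposition 3.3. Condition on the event that it contains some $P_i$ with $\mathsf W(P,P_i)\le\eta$.

Any two candidates that play can be ordered so that Proposition 3.4 applies. Indeed, if their dimensions differ, both values of $\Delta$ equal $1$. Decide the match by comparing the empirical version of $\Theta$ with $t$.

Apply Hoeffding's inequality to $f$ and $f^2$. The empirical value is within $c/(2\sqrt D)$ of $\Theta(P)$, except with probability $4\exp(-c'(n-n_0)/D^2)$. Since $\log J\le n_0D^C$, a union bound shows that $P_i$ wins all its matches, except with probability $\delta/2$, once the exponent in $n$ is large enough.

On this event an undefeated candidate exists, and no undefeated candidate has played against $P_i$, unless it is $P_i$ itself. Thus $\Delta(P_i,\widehat M)<\varepsilon/2$, and

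$$\Delta(P,\widehat M)\le\Delta(P_i,\widehat M)+\mathsf W(P,P_i)\le\varepsilon<1.$$

In particular, $\widehat d=d$. ∎

## 4. Estimators

### 4.1. Local estimators

For $p\in M$, let $\widehat p$ be a nearest point of $\widehat M$. We estimate $T_pM$ by $T_{\widehat p}\widehat M$, whose projection we denote by $\widehat\Pi_{\widehat p}$.

**Corollary 4.1 (Tangent spaces).** *Let $\varepsilon<1/2$. On the event of Theorem 3.5, all $p$ outside a set of $P$-mass at most $\exp(-\kappa\varepsilon^2d/8)$ satisfy*

$$|p-\widehat p|\le2\varepsilon\tau,\qquad \|\Pi_p-\widehat\Pi_{\widehat p}\|\le8\varepsilon.$$

*Proof.* Take $\tau=1$. The function $\ell_{\widehat M}$ is $2$-Lipschitz for $d_M$ and has mean at most $\varepsilon$. By (A3) and Herbst's inequality [3], it is at most $2\varepsilon$ outside a set of the stated mass. If $x'$ attains the infimum defining $\ell_{\widehat M}(p)$, then $|\widehat p-x'|\le2|p-x'|$. Now apply (G3) on $\widehat M$. ∎

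### 4.2. Unknown parameters

The procedure needs to know only $\kappa$ and $\varepsilon$.

To remove $\tau$, let $C_0\tau$ be the diameter bound of Proposition 3.1. Reserve $k+1$ observations and put $\widehat\tau=\max_{i\le k+1}|X_i-X_1|/C_0$. By Lemma 2.2, with probability at least $1-2^{-k}$ we have $c\tau\le\widehat\tau\le\tau$, where $c=\kappa/(12C_0)$. On this event $P\in\mathcal P_d(c^2\kappa,\widehat\tau)$, and Theorem 3.5 applies to the remaining observations.

To remove $D$, take $D=\lfloor n^{1/(2C)}\rfloor$ and $\delta=e^{-\sqrt n}$. The guarantee then holds as soon as $n\ge\max\{d,2\}^{2C}$.

### 4.3. Perturbed data

The tests tolerate errors in the observations, at the price of a factor $m$ in the sample size.

**Corollary 4.2 (Stability).** *There are $c,C>0$, depending only on $(\kappa,\varepsilon)$, such that the conclusion of Theorem 3.5 can be achieved with $n\ge mD^C\log(1/\delta)$, even if an adversary moves every observation by up to $c\tau/\sqrt D$.*

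*Proof.* Take $\tau=1$. In the proof of Proposition 3.3, set $S=\mathbb R^m$ and consider all supports within distance $1$ of the first observation. The resulting list always approximates $P$, and $\log J\le mD^C$. It is determined by the first observation, which we may round to a lattice point within distance $1/2$. There are at most $C^m$ possible lattice points given the unperturbed observation, so a union bound covers the adversary's choice. Finally, the test functions are Lipschitz. The perturbation therefore changes their empirical means and standard deviations by at most a constant times $c/\sqrt D$, which is less than the remaining margin when $c$ is small. ∎

## 5. Examples and a lower bound

By the Bakry–Émery criterion [3], the model contains the uniform law on every closed connected manifold with reach at least $\tau$ and $\mathrm{Ric}\ge\kappa d/\tau^2$. With $\kappa$ independent of $d$, this includes spheres, real projective spaces in their Veronese embeddings, and products of a bounded number of spheres of comparable dimensions.

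Positive curvature is not necessary. Let $\Phi:S^d\to\mathbb R^m$ be a smooth map with $|\Phi(z)-\Phi(z')|\ge|z-z'|/L$, whose first three derivatives have operator norm at most $L$. The image of the uniform law belongs to the model, with $\kappa$ and $\tau$ depending only on $L$. Indeed, Taylor's formula and (G2) give (A1), differentiating the logarithm of the Jacobian gives (A2), and Lipschitz maps preserve (A3) up to a constant. On the other hand, the flat tori $(S^1)^d$ require $\kappa$ of order $1/d$, so Theorem 3.5 gives no polynomial bound for them.

Images of spheres also show that the exponent must depend on $\kappa$.

**Theorem 5.1 (Lower bound on the exponent).** *Fix an odd integer $p\ge5$. Let $\kappa=1/(10p)$, $m=d^2$ and $n\le d^{p/2-2}$. Every test between $\mathcal P_d(\kappa,1)$ and $\mathcal P_{d+1}(\kappa,1)$ has worst-case error probability at least $1/2-o(1)$ as $d\to\infty$.*

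*Proof.* By scaling, we may use $\tau=1/3$. For $d'\in\{d,d+1\}$, regard $S^{d'}$ as a subset of $\mathbb R^{d+2}$ and let $\Phi(z)=z^{\otimes p}$. This is an embedding, and it multiplies the round metric by $p$.

*Reach.* Put $t=\langle z,z'\rangle$ and $q=1-t^p$. The chord $\Phi(z')-\Phi(z)$ has squared length $2q$. Its tangential component at $\Phi(z)$ has squared length $pt^{2p-2}(1-t^2)$.

For $t>0$, we have $p(t^{-2}-1)\ge-2p\log t\ge2q$. The squared normal component is therefore at most $2q-2q(1-q)^2\le4q^2$. For $t\le0$, the same bound holds because $q\ge1$. By the rescaled form of (G2), $\Phi(S^{d'})$ has reach at least $1/2$.

*A random linear image.* Let $G$ be an $m\times(d+2)^p$ matrix with independent $N(0,1/m)$ entries, and fix a small $\theta=\theta(p)>0$. With probability tending to one,

$$|\langle G\xi,G\xi'\rangle-\langle\xi,\xi'\rangle|\le\theta|\xi||\xi'|\quad\text{for all }\xi,\xi'\in E^{\otimes p}\text{ and all subspaces $E$ with }\dim E=5.\tag{18}$$

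For a fixed $E$, the usual bound on the singular values of a Gaussian matrix gives (18) with $\theta/2$, except with probability $2e^{-c\theta^2d^2}$. A net of the subspaces $E$ with mesh $d^{-2p}$ has at most $e^{C_pd\log d}$ elements. Since $\|G\|^2\le C_pd^p$ with probability tending to one, the estimate extends from the net to all $E$.

On the event (18), the law of $G\Phi(z)$, with $z$ uniform on $S^{d'}$, belongs to $\mathcal P_{d'}(\kappa,1/3)$. We check the three conditions.

- A chord and its normal component lie in $\operatorname{span}(z,z')^{\otimes p}$. Thus $G\Phi$ is an embedding, and (G2) gives reach at least $(1-\theta)/(2\sqrt{1+\theta})\ge1/3$.
- Use the chart $y\mapsto(z+y)/|z+y|$ on $z^\perp$. Derivatives of $\Phi$ involving at most four directions lie in a common $E^{\otimes p}$. The metrics $g_0$ and $g$ induced by $\Phi$ and $G\Phi$ therefore differ by at most $C_p\theta$ in operator norm, together with their first two directional derivatives. Since $V=\frac12\log\det(g_0^{-1}g)+\text{const}$, its gradient and Hessian have norm at most $C_p\theta d$. This gives (A2).
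- The log-Sobolev constant is at least $(d'-1)/(p(1+\theta))$. For small $\theta$ and large $d$, this exceeds $9\kappa d'$, which gives (A3).

*Indistinguishability.* Condition on the latent points $z_1,\dots,z_n$, but not on $G$. The $m$ rows of the data matrix are then independent $N(0,K/m)$ vectors, where $K_{ij}=\langle z_i,z_j\rangle^p$. By Pinsker's inequality, their joint law is within $\sqrt m\,|K-I|$ in total variation of the law with $K=I$.

Since $\mathbb E\langle z_1,z_2\rangle^{2p}\le(2p/d)^p$, the expected distance is at most $dn(2p/d)^{p/2}=o(1)$. This holds for both values of $d'$. Conditioning $G$ on (18) changes each law by $o(1)$. We have thus found priors on the two classes whose sample distributions are at total variation distance $o(1)$. ∎

For each small fixed $\kappa$, the sample size needed to identify the dimension therefore lies between $d^{c/\kappa}$ and $d^{C(\kappa)}$. The correct order of the exponent remains open, as does the existence of a polynomial-time estimator.
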